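\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\X}{{\bf X}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\pd}{\partial}
\newcommand{\s}{\sigma}
\newcommand{\eps}{\varepsilon}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\av}[1]{\langle #1\rangle}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title[A short proof of the stability of composite waves]{A Short Proof of the Stability of the Composite Wave of Planar Viscous Shock and Rarefaction for 3D Barotropic Navier-Stokes Equations}
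\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

We give a short proof of the theorem of Shi and Wang that a weak planar rarefaction wave superposed with a weak planar viscous shock is time-asymptotically stable, up to a shift of the shock, for the three-dimensional (3D) barotropic Navier-Stokes equations under small $H^2$-perturbations. We move the shock with a speed proportional to the transverse mean of the velocity perturbation at its center. The compression in the shock layer is then controlled by completing a square, the Cauchy-Schwarz inequality and the fact that $\ln 2<1$. No weighted Poincar\'e inequality and no effective velocity are needed.

\section{Introduction}

Consider a viscous barotropic gas in $\Omega:=\R\times\T^2$, $\T:=\R/\mathbb Z$, with density $\rho>0$ and velocity $u$ governed by
\begin{equation}\label{eq:NS}
\begin{cases}
\pd_t\rho+\div(\rho u)=0,\\
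\pd_t(\rho u)+\div(\rho u\otimes u)+\nabla p=Lu:=\mu\Delta u+(\mu+\lambda)\nabla\div u .
\end{cases}
\end{equation}
Here $p=b\rho^\gamma$ with $b>0$ and $\gamma>1$. The viscosities are constants with $\mu>0$ and $2\mu+3\lambda\ge0$, so that $\mu+\lambda>0$. In terms of $v:=1/\rho$, $p(v)=bv^{-\gamma}$ and $D_t:=\pd_t+u\cdot\nabla$, the system reads
\begin{equation}\label{eq:NSv}
D_tv=v\div u,\qquad D_tu+v\nabla p(v)=vLu .
\end{equation}
We write $U=(v,u)$ and $e_1=(1,0,0)^t$, and take initial data with planar end states,
\begin{equation}\label{eq:data}
U|_{t=0}=U_0=(v_0,u_0)\to U_\pm=(v_\pm,u_{1\pm}e_1)\quad\text{as }x_1\to\pm\infty .
\end{equation}
For large times one expects to see the wave pattern of the Euler Riemann problem with data $U_\pm$, each shock being replaced by its viscous profile. We treat the pattern made of a 1-rarefaction and a 2-shock.

In one dimension the subject goes back to Il'in-Ole\u{\i}nik \cite{IO}. For systems, Matsumura-Nishihara \cite{MN85} and Goodman \cite{Go} treated viscous shocks by estimating the anti-derivative of a perturbation of zero mass. The restriction on the mass was lifted by Liu \cite{Liu}, Szepessy-Xin \cite{SX} and Liu-Zeng \cite{LZ}. Rarefaction waves were handled in \cite{MN86} by estimating the perturbation itself. Kang-Vasseur-Wang \cite{KVW} were the first to combine the two waves. They used the method of $a$-contraction with shifts, in which the relative entropy of Dafermos \cite{Da} and DiPerna \cite{Di} is supplemented by a shift of the shock and a weight \cite{Le,KV16,KV17,KV21}.

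On $\R\times\T^2$, the stability of a planar rarefaction is due to Li-Wang-Wang \cite{LWW} (for the heat-conducting gas), that of a weak planar shock to Wang-Wang \cite{WW}, and that of two shocks to Kang-Lee \cite{KL}. Meng \cite{Me} treated composite waves for systems with positive definite viscosity, a class that excludes \eqref{eq:NS}. For a single shock in $\R^3$, see the recent work of Huang-Xu \cite{HX}. The theorem considered here was obtained by Shi-Wang \cite{SW}. Following \cite{WW}, they estimate a weighted relative entropy for the effective velocity $u-(2\mu+\lambda)\nabla v$, and then recover the $H^2$ norm of the original perturbation through four further energy estimates.

Two earlier simplifications of the method are closest to this paper. Han-Kang-Lee \cite{HKL} showed, for a single shock in one dimension, that the effective velocity can be avoided. Kwon-Meng-Vasseur \cite{KMV} gave a streamlined account of the argument of \cite{Me} for a single one-dimensional shock. These works share their central step with \cite{KVW,WW,SW}. The shift is defined by an integral over the shock layer, the profile is taken as a new space variable, and the sharp weighted Poincar\'e inequality of \cite{KV21}, or a 3D version of it, is applied.

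Our purpose is to prove the theorem of \cite{SW} in full without this step. The idea is already visible for the Burgers equation $u_t+uu_x=u_{xx}$. If $u^s(x)=-\frac\delta2\tanh\frac{\delta x}4$ and $\psi(t,x)=u(t,x+\X(t))-u^s(x)$, then
\[
\frac12\frac{d}{dt}\int\psi^2dx+\int\psi_x^2\,dx+\frac\delta2\dot\X^2=\frac12\int|u^s_x|\,(\psi-\dot\X)^2dx .
\]
Choose $\dot\X=\psi(t,0)$, so that the center of the shock follows a characteristic. Since $|\psi(x)-\psi(0)|^2\le x\int_0^x\psi_x^2$ and $\frac12\int_0^\infty x|u^s_x|\,dx=\ln2$, the right-hand side is at most $\ln2\int\psi_x^2$, and the dissipation absorbs it.

For \eqref{eq:NS} we use the same rule, applied to the transverse mean of the velocity perturbation. This mean is damped with the full viscosity $2\mu+\lambda$, so we can stay in the variables $(v,u)$, as \cite{HKL} does in one dimension. As in \cite{Me,KMV}, the variation of the weight is a fixed multiple of the shock strength. All coefficients may then be frozen at $U_+$, and the shock layer contributes one explicit quadratic form. The errors of the composite wave are collected in one $L^1$ bound, and all derivatives are estimated together from a system with constant coefficients.

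Shifts driven by pointwise values are customary in the inviscid theory \cite{Le}, and the first-moment bound above is the elementary case of Bargmann's criterion \cite{Ba} for the absence of bound states. We have not seen them combined to treat a viscous shock. Apart from textbook analysis, the only result we use without proof is local well-posedness.

Section \ref{sec:2} constructs the waves and states the theorem. Section \ref{sec:3} proves the key inequality, defines the weight and the shift, and deduces the theorem from an a priori estimate. That estimate is proved in Section \ref{sec:4}.

\section{Preliminaries and main result}\label{sec:2}

We identify a planar state $(v,u_1e_1)$ with $(v,u_1)$, denote the intermediate state by $U_m=(v_m,u_{1m})$, and set
\[
M:=\frac{\gamma+1}2>1,\qquad \nu:=2\mu+\lambda,\qquad \delta:=|v_+-v_m|+|v_m-v_-| .
\]
The total strength $\delta$ is always assumed small. The positive constants $C,c$, and those in $O(\cdot)$ and $\sim$, depend only on $\gamma,b,\mu,\lambda,U_+$ and on the fixed numbers $t_0,x_0$ in \eqref{eq:UR}. For planar functions, \eqref{eq:NSv} becomes
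\begin{equation}\label{eq:1D}
\pd_tU+A(U)\pd_1U=B(U)\pd_1^2U,\qquad
A=\begin{pmatrix}u_1&-v\\ vp'(v)&u_1\end{pmatrix},\quad
B=\begin{pmatrix}0&0\\0&\nu v\end{pmatrix}.
\end{equation}

\subsection{Planar rarefaction wave}
The eigenvalues of $A$ are $\lambda_{1,2}=u_1\mp\mathsf c(v)$, where $\mathsf c(v):=v\sqrt{-p'(v)}$. The level curve of the Riemann invariant $u_1+\frac2{\gamma-1}\mathsf c(v)$ through $U_m$ can be parametrized by $w=\lambda_1$. Calling it $\Gamma(w)$, we have $A(\Gamma)\Gamma'=w\Gamma'$, and $du_1/dw=1/M$ along $\Gamma$. The condition $U_-\in R_1(U_m)$ means that $U_-=\Gamma(w_-)$ and $U_m=\Gamma(w_m)$ with
\[
0\le\delta_R:=w_m-w_-\sim|v_m-v_-| .
\]
The 1-rarefaction wave is $U^r(x_1/t):=\Gamma(w^r(x_1/t))$, where $w^r(\zeta)$ is the point of $[w_-,w_m]$ nearest to $\zeta$.

\subsection{Approximate rarefaction wave}
Following \cite{MN86}, let $w_0(y):=\frac{w_m+w_-}2+\frac{\delta_R}2\tanh y$ and define
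\begin{equation}\label{eq:UR}
U^R(t,x_1)=(v^R,u_1^R):=\Gamma(w_0(y)),\qquad x_1=x_0+y+(t_0+t)w_0(y).
\end{equation}
In \cite{SW}, $t_0=1$ and $x_0=0$. We allow any fixed $t_0>0$ and $x_0\in\R$ in order to change units later. As a function of $(t,x_1)$, $w_0(y)$ solves the inviscid Burgers equation, and therefore $\pd_tU^R+A(U^R)\pd_1U^R=0$. Put
\[
R:=U^R-U_m,\qquad r:=u_{1m}-u_1^R=\frac{w_m-w_0(y)}M,\qquad \beta(t):=\delta_R^{1/5}(1+t)^{-4/5}.
\]
Then $|R|\le Cr\le C\delta_R$, and $r$ decreases to $0$ as $x_1\to+\infty$.

\begin{lemma}\label{lem:R}
The wave $U^R$ has the following properties.

(1) $|\pd_1^kR|\le C\pd_1u_1^R\le C\delta_R$ for $1\le k\le5$.

(2) $\|\pd_1^kR(t)\|_{L^1(\R)}\le C\beta(t)$ for $2\le k\le5$.

(3) $r(t,u_{1+}t)\le C\delta_Re^{-ct}$.

(4) $\sup_{x_1}|U^R(t,x_1)-U^r(x_1/t)|\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Let $J:=1+(t_0+t)w_0'(y)\ge1$, so that $\pd_1=J^{-1}\pd_y$. From $|w_0^{(k)}|\le C_kw_0'$ we get $|\pd_y^kJ^{-1}|\le C_kJ^{-1}$ and $|\pd_y^k\Gamma(w_0)|\le C_kw_0'$ for $k\ge1$. Hence
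\[
|\pd_1^kR|\le C_k\,w_0'J^{-k},\qquad \pd_1u_1^R=M^{-1}w_0'J^{-1},
\]
which gives (1). It also gives (2), because $dx_1=J\,dy$, $J\ge((t_0+t)w_0')^{4/5}$ and $\int(w_0')^{1/5}dy\le C\delta_R^{1/5}$.

At $x_1=u_{1+}t$ we have $y\ge(u_{1+}-w_m)t-C\ge ct-C$. Since $w_m-w_0(y)\le\delta_Re^{-2y}$, (3) follows. Finally, $x_1/t=w_0(y)+y/t+O(1/t)$, and $w^r$ is nondecreasing, 1-Lipschitz and equal to the identity on its range $[w_-,w_m]$. Thus
\[
|w^r(x_1/t)-w_0(y)|\le C/t+\min\{|y|/t,\ \delta_Re^{-2|y|}\},
\]
which tends to zero uniformly in $y$.
\end{proof}

\subsection{Planar viscous shock}
The condition $U_m\in S_2(U_+)$ consists of the Rankine-Hugoniot and Lax conditions for a 2-shock of speed $\s$. They say that $v_m<v_+$ and
\[
\delta_S:=u_{1m}-u_{1+}=\s_*(v_+-v_m),\qquad \s=u_{1+}+\s_*v_+,\qquad \s_*:=\sqrt{\frac{p(v_m)-p(v_+)}{v_+-v_m}} .
\]
Integrating the two conservation laws once, we see that a traveling wave $U^s(\xi)$, $\xi=x_1-\s t$, from $U_m$ to $U_+$ has the form
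\begin{equation}\label{eq:profile}
U^s=(v^s,u_1^s)=\Big(v_m+\frac s{\s_*},\ u_{1m}-s\Big),\qquad
\nu s'=F(s):=p(v_m)-p\Big(v_m+\frac s{\s_*}\Big)-\s_*s .
\end{equation}
We center it by $s(0)=\delta_S/2$.

\begin{lemma}\label{lem:S}
The function $s$ increases from $0$ to $\delta_S$ on $\R$, and
\begin{gather}
\nu s'=\Big(\frac M{v_+}+O(\delta_S)\Big)s(\delta_S-s),\label{eq:logistic}\\
0<s'\le C\delta_S^2,\qquad |s^{(k)}|\le C\delta_Ss'\quad(2\le k\le5),\qquad s(\xi)\le\delta_Se^{c\delta_S\xi}.\label{eq:sbounds}
\end{gather}
\end{lemma}

\begin{proof}
We have $F(0)=F(\delta_S)=0$ and $F''=-p''/\s_*^2=-2M/v_++O(\delta_S)$ on $[0,\delta_S]$. The error formula for linear interpolation gives $F(s)=-\frac12F''(\zeta)s(\delta_S-s)$ for some $\zeta\in(0,\delta_S)$. This proves \eqref{eq:logistic}, and with it the first assertion and the bound on $s'$. By Rolle's theorem $|F'|\le C\delta_S$, and the higher derivatives of $F$ are bounded. The bounds on $s^{(k)}$ follow inductively by differentiating $\nu s'=F(s)$. The last bound is trivial for $\xi\ge0$, and for $\xi\le0$ it follows from $(\ln s)'\ge c\delta_S$.
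\end{proof}

\subsection{Notations}
We write $\norm\cdot$ for the norm of $L^2(\Omega)$, $\norm f_{H^k}^2:=\sum_{j\le k}\|\nabla^jf\|^2$, and $(\cdot,\cdot)_1$ for the inner product of $H^1=H^1(\Omega)$. An integral with no domain indicated is taken over $\Omega$. The transverse mean and the viscous dissipation are
\[
\av f(x_1):=\int_{\T^2}f\,dx_2dx_3,\qquad \cV(\psi):=\mu\norm{\nabla\psi}^2+(\mu+\lambda)\norm{\div\psi}^2 .
\]
Given a shift $\X(t)$ with $\X(0)=0$, the composite wave and the perturbation are
\begin{equation}\label{eq:Ubar}
\bar U=(\bar v,\bar u):=U^R(t,x_1)+U^s(x_1-\s t-\X(t))-U_m,\qquad W=(\phi,\psi):=U-\bar U .
\end{equation}
Here $\bar u=\bar u_1e_1$, while $\psi$ has three components. We abbreviate $p=p(v)$ and $\bar p=p(\bar v)$. Note that $\bar U(0)$ does not depend on the choice of $\X$.

\subsection{Main result}

\begin{theorem}\label{thm:main}
Fix $v_+>0$ and $u_{1+}\in\R$. There are $\delta_0,\eps_0>0$ with the following property. Suppose that $U_m\in S_2(U_+)$, $U_-\in R_1(U_m)$, and
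\[
\delta\le\delta_0,\qquad \norm{U_0-\bar U(0)}_{H^2}\le\eps_0 .
\]
Then \eqref{eq:NSv}--\eqref{eq:data} has a unique global solution $U=(v,u)$, and there is a shift $\X\in C^1([0,\infty))$ for which
\begin{equation}\label{eq:class}
\begin{gathered}
(v-\bar v,u-\bar u)\in C([0,\infty);H^2),\\
\nabla(v-\bar v)\in L^2(0,\infty;H^1),\qquad \nabla(u-\bar u)\in L^2(0,\infty;H^2).
\end{gathered}
\end{equation}
Moreover, as $t\to\infty$,
\begin{equation}\label{eq:limit}
\sup_{x\in\Omega}\Big|U(t,x)-\Big(U^r\big(\tfrac{x_1}t\big)+U^s(x_1-\s t-\X(t))-U_m\Big)\Big|\to0,\qquad \dot\X(t)\to0 .
\end{equation}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.1]{SW}, with a shift of class $C^1$. No relation is assumed between $\delta_R$, $\delta_S$ and the size of the perturbation. Uniqueness holds in the class of Proposition \ref{prop:local}.
\end{remark}

\begin{remark}
In \cite{SW} the position of the profile is fixed only through its uniform exponential tail bounds. These place its center at a point $\xi_0$ with $\delta_S|\xi_0|\le K$ for a fixed $K$. To cover such a translate, start the shift from $\X(0)=\xi_0$. The value $\X(0)$ enters the estimates only in \eqref{eq:inter}, where the constant is multiplied by $e^{cK}$.
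\end{remark}

\section{Proof of the main result}\label{sec:3}

With $\mathsf c_+:=\mathsf c(v_+)$, we pass to the variables
\[
\mathsf c_+t,\qquad x-u_{1+}te_1,\qquad v/v_+,\qquad (u-u_{1+}e_1)/\mathsf c_+ .
\]
The system and both waves keep their form. The viscosities are multiplied by $v_+/\mathsf c_+$, $b$ becomes $1/\gamma$, and $(t_0,x_0)$ becomes $(\mathsf c_+t_0,\,x_0+u_{1+}t_0)$. We may therefore assume from now on that
\begin{equation}\label{eq:units}
v_+=1,\qquad u_{1+}=0,\qquad p'(v)=-v^{-\gamma-1},\qquad \s=\s_*=1+O(\delta).
\end{equation}

\subsection{Some inequalities}
The first lemma takes the place of the weighted Poincar\'e inequality.

\begin{lemma}\label{lem:key}
If $\delta_S$ is small, then every $\psi\in H^1(\Omega;\R^3)$ satisfies
\[
M\int s'(x_1)\,\big|\psi_1-\av{\psi_1}(0)\big|^2dx\le\frac7{10}\,\cV(\psi).
\]
\end{lemma}

\begin{proof}
By \eqref{eq:logistic} and $s(0)=\delta_S/2$,
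\[
M\int_{-\infty}^0|\xi|s'\,d\xi=M\int_{-\infty}^0s\,d\xi\le(1+C\delta_S)\,\nu\int_{-\infty}^0\frac{s'\,d\xi}{\delta_S-s}=(1+C\delta_S)\,\nu\ln2 .
\]
The same bound holds on $(0,\infty)$, with $s$ and $\delta_S-s$ interchanged. Let $f:=\av{\psi_1}$. For $\pm\xi>0$ the Cauchy-Schwarz inequality gives $|f(\xi)-f(0)|^2\le|\xi|\,\|f'\|^2_{L^2(\R_\pm)}$, and so
\[
M\int_\R s'|f-f(0)|^2d\xi\le(\ln2+C\delta_S)\,\nu\|f'\|_{L^2(\R)}^2 .
\]
By periodicity, $f'=\av{\pd_1\psi_1}=\av{\div\psi}$. Jensen's inequality therefore gives $\nu\|f'\|^2_{L^2(\R)}\le\cV(\psi)$. Finally, $\psi_1-f$ has zero transverse mean, so
\[
\int s'|\psi_1-f(0)|^2dx=\int_\R s'|f-f(0)|^2d\xi+\int s'|\psi_1-f|^2dx .
\]
The last term is at most $C\delta_S^2\norm{\nabla\psi}^2$, by \eqref{eq:sbounds} and Wirtinger's inequality on $\T^2$. The lemma follows because $\ln2<7/10$.
\end{proof}

\begin{lemma}\label{lem:sob}
For $g\in H^2(\Omega)$,
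\[
\sup_{x_1}\av{|g|^2}\le2\norm g\norm{\nabla g},\qquad \norm g_{L^\infty}\le C\norm{\nabla g}^{1/8}\norm g_{H^2}^{7/8}.
\]
\end{lemma}

\begin{proof}
For the first bound, integrate $\pd_1\av{|g|^2}=2\av{g\cdot\pd_1g}$. For the second, insert the first into Agmon's inequality $\norm g_{L^\infty}\le C\norm g_{L^2}^{1/4}\norm g_{H^2}^{3/4}$ on each cell $(n,n+1)\times\T^2$.
\end{proof}

\subsection{Construction of the weight function and the time-dependent shift}\label{sec:shift}
From here on, $s$ and its derivatives are evaluated at $x_1-\s t-\X(t)$ unless an argument is shown. We define
\begin{equation}\label{eq:aX}
a:=1+20Ms,\qquad \dot\X(t)=M\psi_c(t),\qquad \psi_c(t):=\av{\psi_1}\big(t,\s t+\X(t)\big).
\end{equation}
Along a simple wave of the second family one has $d\lambda_2=M\,du_1$, so this is the analogue of the rule used for the Burgers equation. Written out, the equation for the shift is
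\[
\dot\X=M\Big[\big(\av{u_1}-u_1^R\big)(t,\s t+\X)+\frac{\delta_S}2\Big],\qquad \X(0)=0 .
\]
Suppose that $U-\bar U(0)\in C([0,T];H^2)$. Since $H^2(\R)\subset W^{1,\infty}(\R)$, the right-hand side is continuous, bounded and uniformly Lipschitz in $\X$. Hence there is a unique solution $\X\in C^1([0,T])$, and
\begin{equation}\label{eq:Xdot}
|\dot\X(t)|\le M\norm{W(t)}_{L^\infty}.
\end{equation}

\subsection{Proof of Theorem \ref{thm:main}}
We use the classical local theory for data away from vacuum \cite{Na,So,MNd} in the following form. It rests on linearization and iteration, in which the end states play no role; compare \cite[Proposition 3.1]{WW} for the domain $\R\times\T^2$.

\begin{proposition}[Local existence]\label{prop:local}
Let $\hat U(x_1)$ be smooth and bounded, with $\pd_1\hat U\in H^4(\R)$. For every $\Xi>0$ there is $T_0>0$ such that, whenever $\|U_0-\hat U\|_{H^2}\le\Xi$ and $v_0\ge1/\Xi$, the system \eqref{eq:NSv} has a unique solution on $[0,T_0]$ with initial value $U_0$ and
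\[
\inf v>0,\qquad U-\hat U\in C([0,T_0];H^2),\qquad \nabla u\in L^2(0,T_0;H^2).
\]
\end{proposition}

\begin{proposition}[A priori estimates]\label{prop:apriori}
There are $\delta_1,\chi_0,C_0>0$ with the following property. Let $U$ be a solution on some interval $[0,T]$ in the class above, with $\hat U=\bar U(0)$, and let $\X$ be given by \eqref{eq:aX}. If $\delta\le\delta_1$ and $\chi:=\sup_{[0,T]}\norm W_{H^2}\le\chi_0$, then
\begin{equation}\label{eq:apriori}
\sup_{[0,T]}\norm W_{H^2}^2+\int_0^T\Big(\norm{\nabla\phi}_{H^1}^2+\norm{\nabla\psi}_{H^2}^2+\norm{\pd_tW}^2\Big)dt\le C_0\Big(\norm{W(0)}_{H^2}^2+\delta_R^{4/15}\Big).
\end{equation}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We may take $\delta_1$ and $\chi_0$ so small that $\norm W_{H^2}\le\chi_0$ implies $v\ge1/2$. Choose $\eps_0\le\chi_0/2$ and $\delta_0\le\delta_1$ so that the right-hand side of \eqref{eq:apriori} is at most $\chi_0^2/4$. Let $[0,T^*)$ be the maximal interval of existence. The shift is defined on it by Section \ref{sec:shift}, and Lemmas \ref{lem:R} and \ref{lem:S} give $\|\pd_t\bar U\|_{H^2}\le C(1+|\dot\X|)$. Thus $\norm{W(t)}_{H^2}$ is continuous, and by Proposition \ref{prop:apriori} it can never reach $\chi_0$. Using \eqref{eq:Xdot}, we get $\norm{U(t)-\bar U(0)}_{H^2}\le C(1+t)$ and $v\ge1/2$ on $[0,T^*)$. Proposition \ref{prop:local} then forces $T^*=\infty$, and \eqref{eq:apriori} gives \eqref{eq:class}.

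By \eqref{eq:apriori}, both $\norm{\nabla W}^2$ and its derivative $-2\int\Delta W\cdot\pd_tW\,dx$ are integrable on $(0,\infty)$. Hence $\norm{\nabla W(t)}\to0$, and Lemma \ref{lem:sob} gives $\norm{W(t)}_{L^\infty}\to0$. Together with Lemma \ref{lem:R}(4) and \eqref{eq:Xdot}, this proves \eqref{eq:limit}.
\end{proof}

\section{Proof of Proposition \ref{prop:apriori}}\label{sec:4}

We work under the hypotheses of Proposition \ref{prop:apriori}, with $\eps:=\delta+\chi$ small. By Sobolev's inequality and \eqref{eq:Xdot}, the quantities $v-1$, $\bar v-1$, $u$ and $\dot\X$ are $O(\eps)$. Lemmas \ref{lem:R} and \ref{lem:S} give
\begin{equation}\label{eq:omega}
|\pd_1^k\bar U|\le C\omega\le C\delta\quad(1\le k\le5),\qquad \omega:=s'+\pd_1u_1^R .
\end{equation}
The dissipation will be measured by
\[
\cD_0:=\norm{\nabla\psi}^2+\int\omega\,(\phi^2+\psi_1^2)\,dx+\delta_S\dot\X^2,\qquad
\cD:=\cD_0+\norm{\nabla\phi}_{H^1}^2+\norm{\nabla^2\psi}_{H^1}^2 .
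\]

\subsection{Reformulation of the problem}
Let $S:=(s/\s_*,-s)$ and $U^S:=U_m+S$, so that $\bar U=U^R+S=U^S+R$. The equations of the two waves give
\[
\pd_t\bar U+A(\bar U)\pd_1\bar U-B(\bar U)\pd_1^2\bar U=-\dot\X\,\pd_1S-E,
\]
where the error $E=(E_1,E_2)(t,x_1)$ is
\[
E:=B(\bar U)\pd_1^2R-[A(\bar U)-A(U^R)]\pd_1R-[A(\bar U)-A(U^S)]\pd_1S+[B(\bar U)-B(U^S)]\pd_1^2S .
\]
Subtracting from \eqref{eq:NSv}, we obtain
\begin{equation}\label{eq:pert}
\begin{cases}
D_t\phi-v\div\psi=\phi\,\pd_1\bar u_1-\psi_1\pd_1\bar v+N_1,\\
D_t\psi+v\nabla(p-\bar p)-vL\psi=\big(-\psi_1\pd_1\bar u_1-\phi\,\pd_1\bar p+N_2\big)e_1,
\end{cases}
\end{equation}
with
\[
N_1:=\dot\X s'/\s_*+E_1,\qquad N_2:=-\dot\X s'+E_2+\nu\phi\,\pd_1^2\bar u_1 .
\]

\subsection{Wave interaction estimates}

\begin{lemma}\label{lem:E}
For $t\in[0,T]$, we have $\norm{E(t)}_{L^1(\R)}+\norm{E(t)}_{H^2(\R)}\le C\beta(t)$.
\end{lemma}

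\begin{proof}
The first bracket in $E$ is $S$ times a smooth function of $(R,S)$, and the other two are $R$ times such a function. By Lemma \ref{lem:R}(1), Lemma \ref{lem:S} and $s'\le Cs$, it follows that
\[
\sum_{k=0}^3|\pd_1^kE|\le C\sum_{k=2}^5|\pd_1^kR|+C\big(s\,|\pd_1r|+r\,s'\big).
\]
The sum on the right is bounded in $L^1(\R)$ by Lemma \ref{lem:R}(2). For the other terms, split the integral at $x_1=0$ and use that $s$ increases from $0$ while $r$ decreases to $0$. Since $\s t+\X(t)\ge t/2$, Lemma \ref{lem:R}(3) and \eqref{eq:sbounds} give
\begin{equation}\label{eq:inter}
\begin{aligned}
\int_\R\big(s\,|\pd_1r|+r\,s'\big)dx_1&\le C\delta_R\,s(-\s t-\X(t))+2\delta_S\,r(t,0)\\
&\le C\delta_R\delta_Se^{-c\delta_St}\le\frac{C\delta_R}{1+t}.
\end{aligned}
\end{equation}
Thus $\norm E_{W^{3,1}(\R)}\le C\beta$, and $W^{3,1}(\R)\subset H^2(\R)$.
\end{proof}

\subsection{Estimates on $\norm{(v-\bar v,u-\bar u)}$}
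Let $Q(v):=vp(v)/(\gamma-1)$, so that $Q'=-p$. The relative internal energy and the relative entropy are
\[
Q(v|\bar v):=Q(v)-Q(\bar v)+\bar p\phi,\qquad \eta:=\rho\Big(Q(v|\bar v)+\frac{|\psi|^2}2\Big).
\]
By \eqref{eq:units} and Taylor's formula,
\begin{equation}\label{eq:taylor}
p-\bar p=-(1+O(\eps))\phi,\qquad Q(v|\bar v)=(1+O(\eps))\frac{\phi^2}2,\qquad \eta=(1+O(\eps))\frac{|W|^2}2 .
\end{equation}

\begin{lemma}\label{lem:L2}
For almost every $t\in[0,T]$,
\[
\frac d{dt}\int a\eta\,dx+c\,\cD_0\le C\beta\,\cD^{1/4}.
\]
\end{lemma}

\begin{proof}
$\bullet$ {\bf The entropy identity.}
We have $D_tQ(v|\bar v)=-(p-\bar p)D_tv+p'(\bar v)\phi\,D_t\bar v$, where
\[
D_tv=v(\div\psi+\pd_1\bar u_1),\qquad D_t\bar v=\bar v\,\pd_1\bar u_1+\psi_1\pd_1\bar v-N_1 .
\]
Since $\bar vp'(\bar v)=-\gamma\bar p$ and $v(p-\bar p)+\gamma\bar p\phi=(\gamma-1)Q(v|\bar v)$, this becomes
\[
\rho D_tQ(v|\bar v)+(p-\bar p)\div\psi=-(\gamma-1)\rho\,Q(v|\bar v)\,\pd_1\bar u_1+\rho\phi\psi_1\pd_1\bar p-\rho p'(\bar v)\phi N_1 .
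\]
Add the product of \eqref{eq:pert}$_2$ with $\rho\psi$. The terms $\rho\phi\psi_1\pd_1\bar p$ cancel, and the continuity equation gives
\[
\pd_t\eta+\div\big(\eta u+(p-\bar p)\psi\big)=\psi\cdot L\psi-P\,\pd_1\bar u_1+\rho\big(\psi_1N_2-p'(\bar v)\phi N_1\big),
\]
where $P:=\rho\big(\psi_1^2+(\gamma-1)Q(v|\bar v)\big)\ge c(\phi^2+\psi_1^2)$. Now multiply by $a$ and integrate, using
\[
\pd_1\bar u_1=\pd_1u_1^R-s',\qquad \pd_1a=20Ms',\qquad \pd_ta=-(\s+\dot\X)\pd_1a .
\]
The result is
\begin{equation}\label{eq:balance}
\frac d{dt}\int a\eta\,dx+\int aP\,\pd_1u_1^R\,dx=\int s'H\,dx+\int a\,\psi\cdot L\psi\,dx+I,
\end{equation}
where
\begin{align*}
H&:=aP-a\rho\dot\X\Big(\psi_1+\frac{p'(\bar v)}{\s_*}\phi\Big)+20M\big[(u_1-\s-\dot\X)\eta+(p-\bar p)\psi_1\big]-\nu a\rho\,\frac{s''}{s'}\phi\psi_1,\\
I&:=\int a\rho\big(\psi_1E_2-p'(\bar v)\phi E_1+\nu\phi\psi_1\pd_1^2u_1^R\big)dx .
\end{align*}

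$\bullet$ {\bf The shock layer.}
The factors $a,\rho,\s,\s_*,-p'(\bar v)$ are $1+O(\eps)$, while $u_1$, $\dot\X$ and $s''/s'$ are $O(\eps)$. We insert $\dot\X=M\psi_c$ in the second term of $H$ and use \eqref{eq:taylor}. This gives $H=q+O(\eps)(|W|^2+\psi_c^2)$, with the quadratic form
\[
q:=\psi_1^2+(M-1)\phi^2+M\psi_c(\phi-\psi_1)-10M\big[(\phi+\psi_1)^2+\psi_2^2+\psi_3^2\big].
\]
Put $d:=\psi_1-\psi_c$ and $z:=\phi+\psi_1$. Completing the square, we find
\[
q=Md^2-M\psi_c^2+z\big[(M-1)(z-2d)+(2-M)\psi_c\big]-10M(z^2+\psi_2^2+\psi_3^2).
\]
Since $|M-1|\le M$ and $|2-M|\le M$, the third term is at most
\[
M\big(z^2+2|zd|+|z\psi_c|\big)\le M\Big(\frac{19}2z^2+\frac18d^2+\frac12\psi_c^2\Big).
\]
Therefore $q\le\frac54Md^2-\frac M8(d^2+\psi_c^2+z^2+\psi_2^2+\psi_3^2)$. The sum in parentheses is equivalent to $|W|^2+\psi_c^2$, so for small $\eps$ we have $H\le\frac54Md^2-c(|W|^2+\psi_c^2)$. Lemma \ref{lem:key}, translated by $\s t+\X(t)$, and $\int s'dx=\delta_S$ now give
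\begin{equation}\label{eq:layer}
\int s'H\,dx\le\frac78\cV(\psi)-c\int s'|W|^2dx-c\,\delta_S\dot\X^2 .
\end{equation}

$\bullet$ {\bf The remaining terms.}
Integrating by parts and using $a\ge1$ and $s'\le C\delta_S^2$, we get
\[
\int a\,\psi\cdot L\psi\,dx\le-\cV(\psi)+C\int s'|\psi||\nabla\psi|\,dx\le-(1-C\delta_S)\cV(\psi)+C\delta_S\int s'|W|^2dx .
\]
By Lemmas \ref{lem:E}, \ref{lem:R}(2) and \ref{lem:sob},
\[
|I|\le C\big(\norm E_{L^1(\R)}+\|\pd_1^2R\|_{L^1(\R)}\big)\sup_{x_1}\av{|W|}\le C\beta\norm W^{1/2}\norm{\nabla W}^{1/2}\le C\beta\,\cD^{1/4}.
\]
Inserting these two bounds and \eqref{eq:layer} into \eqref{eq:balance} proves the lemma.
\end{proof}

\subsection{Estimates on $\norm{\nabla(v-\bar v,u-\bar u)}_{H^1}$}
For the derivatives, the waves contribute only small forcing terms, and we can argue as near a constant state. The cross term in \eqref{eq:cross} is the usual one from \cite{MNd,Ka}.

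\begin{lemma}\label{lem:high}
Let $\mathcal R:=\sqrt\eps\,\cD+\beta\,\cD^{1/2}$. For almost every $t\in[0,T]$,
\begin{align}
\frac12\frac d{dt}\norm{\nabla W}_{H^1}^2+\mu\norm{\nabla^2\psi}_{H^1}^2&\le C\mathcal R,\label{eq:high}\\
-\frac d{dt}(\psi,\nabla\phi)_1+\frac12\norm{\nabla\phi}_{H^1}^2&\le C\norm{\nabla\psi}_{H^2}^2+C\mathcal R,\label{eq:cross}\\
\norm{\pd_tW}_{H^1}^2&\le C(\cD+\beta^2).\label{eq:Wt}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:units}, $v\nabla(p-\bar p)+\phi\nabla\bar p=-v^{-\gamma}\nabla\phi-(v^{-\gamma}-\bar v^{-\gamma})\nabla\bar v$. So \eqref{eq:pert} can be written as
\begin{equation}\label{eq:linear}
\pd_t\phi+u\cdot\nabla\phi-\div\psi=g_1,\qquad \pd_t\psi-\nabla\phi-L\psi=g_2,
\end{equation}
where
\begin{align*}
g_1&:=(v-1)\div\psi+\big[\phi\,\pd_1\bar u_1-\psi_1\pd_1\bar v\big]+\dot\X s'/\s_*+E_1,\\
g_2&:=(v-1)L\psi+(v^{-\gamma}-1)\nabla\phi-u\cdot\nabla\psi\\
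&\qquad+\big[(v^{-\gamma}-\bar v^{-\gamma})\pd_1\bar v-\psi_1\pd_1\bar u_1+\nu\phi\,\pd_1^2\bar u_1\big]e_1+(E_2-\dot\X s')e_1 .
\end{align*}
We claim that
\begin{equation}\label{eq:g}
\norm{g_1}_{H^2}+\norm{g_2}_{H^1}+\norm{u\cdot\nabla\phi}_{H^1}\le C\sqrt{\eps\cD}+C\beta .
\end{equation}
Each of $v-1$, $v^{-\gamma}-1$ and $u$ is the sum of its value at $\bar U$, which is $O(\delta)$ in $W^{2,\infty}$, and a remainder, which is $O(\chi)$ in $H^2$. Multiplication by these functions therefore has norm $O(\eps)$ on $H^1$ and on $H^2$, and the terms containing them contribute at most $C\eps\sqrt\cD$. By \eqref{eq:omega}, the square bracket in $g_1$ with its derivatives up to order two, and the one in $g_2$ with its first derivatives, are bounded pointwise by
\[
C\omega\big(|\phi|+|\psi_1|+|\nabla W|+|\nabla^2W|\big).
\]
The square of this has integral at most $C\delta\cD$. Finally, $\|\dot\X s'\|_{H^2}^2\le C\delta_S^3\dot\X^2\le C\delta^2\cD$, and $E$ is controlled by Lemma \ref{lem:E}. This proves \eqref{eq:g}, and \eqref{eq:Wt} follows from \eqref{eq:linear}.

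Next apply $\nabla^k$ to \eqref{eq:linear}, multiply by $\nabla^kW$, integrate, and sum over $k=1,2$. The terms coming from $\div\psi$ and $\nabla\phi$ cancel. After an integration by parts in the transport term we obtain
\begin{align*}
\frac12\frac d{dt}\norm{\nabla W}_{H^1}^2+\mu\norm{\nabla^2\psi}_{H^1}^2
&\le(\nabla g_1,\nabla\phi)_1-(g_2,\Delta\psi)_1\\
&\quad+C\int\Big(|\nabla u|\big(|\nabla\phi|^2+|\nabla^2\phi|^2\big)+|\nabla^2u||\nabla\phi||\nabla^2\phi|\Big)dx .
\end{align*}
For $k=2$ the computation is justified by mollification and Friedrichs' commutator lemma, since $u\in L^2(0,T;W^{1,\infty})$. By \eqref{eq:omega} and the embeddings $H^2\subset L^\infty$ and $H^1\subset L^4$, the last integral is at most
\[
C\big(\delta+\norm{\nabla\psi}_{H^2}\big)\norm{\nabla\phi}_{H^1}^2\le C\eps\cD .
\]
Together with \eqref{eq:g}, this gives \eqref{eq:high}. Lastly, by \eqref{eq:linear},
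\begin{align*}
\frac d{dt}(\psi,\nabla\phi)_1&=(\pd_t\psi,\nabla\phi)_1-(\div\psi,\pd_t\phi)_1\\
&=\norm{\nabla\phi}_{H^1}^2+(L\psi+g_2,\nabla\phi)_1-(\div\psi,\ \div\psi+g_1-u\cdot\nabla\phi)_1 ,
\end{align*}
and \eqref{eq:cross} follows from Young's inequality and \eqref{eq:g}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:apriori}}
For a constant $\theta>0$, set
\[
\cE:=\int a\eta\,dx+\frac12\norm{\nabla W}_{H^1}^2-\theta\,(\psi,\nabla\phi)_1 .
\]
Add the inequality of Lemma \ref{lem:L2}, \eqref{eq:high} and $\theta$ times \eqref{eq:cross}. Fix $\theta$, independently of $\eps$, so small that $\cE\sim\norm W_{H^2}^2$ and that $C\theta\norm{\nabla\psi}_{H^2}^2$ is at most half of $c\,\cD_0+\mu\|\nabla^2\psi\|_{H^1}^2$. Then
\[
\frac{d\cE}{dt}+c\,\cD\le C\sqrt\eps\,\cD+C\beta\big(\cD^{1/2}+\cD^{1/4}\big).
\]
If $\delta_1$ and $\chi_0$ are small, the first term on the right is absorbed. Young's inequality and $\beta\le1$ then give
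\[
\frac{d\cE}{dt}+\frac c2\,\cD\le C\beta^{4/3}=C\delta_R^{4/15}(1+t)^{-16/15}.
\]
Integrating in time and using \eqref{eq:Wt}, we obtain \eqref{eq:apriori}. This proves Proposition \ref{prop:apriori}, and with it Theorem \ref{thm:main}. \qed

\end{document}
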